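# Stable Ulrich bundles of every rank on quintic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge 2$. A general quintic threefold is shown to carry an Ulrich bundle of rank $r$ which is stable and infinitesimally rigid. These bundles arise from the zeros of a logarithmic one-form on a family of bundles over a quintic with one hundred nodes.

## 0 Introduction

**0.1** Suppose $X\subset\mathbf P^4$ is a hypersurface. A sheaf $E$ on $X$ is *Ulrich* if
$$H^*(X,E(-j))=0\qquad(j=1,2,3),$$
or equivalently if it is the cokernel of an injective square matrix of linear forms on $\mathbf P^4$. Casanellas and Hartshorne [CH] constructed stable Ulrich bundles of every rank $r\ge2$ on a general cubic threefold, and raised the existence problem for stable Ulrich bundles of higher rank on threefolds of higher degree. We solve it in degree five. A smooth quintic has Picard group $\mathbf Z$, and so has no Ulrich line bundle. Theorem 4.7 shows that this is the only restriction: *for every $r\ge2$, a general quintic threefold carries a slope-stable Ulrich bundle $E$ of rank $r$ with $\operatorname{Ext}^1(E,E)=0$.*

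Ciliberto, Flamini and Knutsen treated del Pezzo threefolds [CFK1] and prime Fano threefolds, including the general quartic [CFK2]. There the moduli spaces have positive expected dimension, and higher ranks are reached by deforming extensions. On a quintic the expected dimension is zero, and a rigid bundle has no self-extensions. The case $r=2$ is due to Beauville, with a computer calculation by Schreyer [Be]; see also [CM]. Ulrich bundles of some large rank exist by [HUB], and the divisibility conditions of [DRV] exclude no rank on a quintic threefold. We know of no earlier example of rank three, and of no earlier rigid example of rank greater than two.

We work on a quintic with nodes, where extensions of rank one Ulrich sheaves form large families of bundles. The obstruction to following a deformation of the quintic turns out to be the differential of a function
$$\sum_p t_p\log\det A_p ,$$
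where the matrix $A_p$ records the extension at the node $p$. The technique of reading obstructions on a nodal Calabi–Yau threefold as logarithmic one-forms is due to Clemens and Kley [CK], who developed it for curves. The version for bundles is proved below. Nondegenerate critical points with matrices of every size are then built from rigid local systems [Ka], using a theorem of Crawley-Boevey [CB]. A related reduction of matrix critical point equations appears in [CKV].

The open set of quintics we obtain depends on $r$. We do not count the bundles, and we do not claim that every stable Ulrich bundle is rigid.

In §1 we compute obstructions on any nodal quintic. In §2 we introduce the special quintic and find its extension groups. The families of bundles are constructed in §3, and the critical points in §4. Two consequences are recorded in §5.

**0.2 Conventions and Notation.** We work over $\mathbf C$. Stability means slope stability. An Ulrich bundle on a smooth variety is semistable, and if it is not stable it is an extension of Ulrich bundles of smaller rank [CH, Thm. 2.9]. We evaluate forms at a point by fixing a vector representing it. Logarithms are local branches.

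## 1 Generalities

**1.1** Let $X=\{f=0\}$ be a quintic threefold with isolated singularities, let $\Xi$ be a nonempty set of nodes of $X$, and put $U=X\setminus\Xi$. Call a sheaf *admissible* if it is maximal Cohen–Macaulay and is locally free on $U$.

Over the completed local ring $\mathcal O$ of a node there are two non-free indecomposable maximal Cohen–Macaulay modules, $I$ and $I^\vee$, both of rank one [Kn]. We call them the two *types*. For $i>0$, the module $\operatorname{Ext}^i(I^\vee,I)$ is $\mathbf C$ for odd $i$ and zero for even $i$, and the reverse holds for $\operatorname{Ext}^i(I,I)$. The nonsplit extension is
$$0\to I\to\mathcal O^2\to I^\vee\to0. \tag{1.1.1}$$
Thus an extension of $(I^\vee)^n\oplus\text{free}$ by $I^n\oplus\text{free}$ is given by an $n\times n$ matrix, and is free exactly when that matrix is invertible.

Let $\mathcal A,\mathcal B$ be admissible and put $\mathcal H=\mathcal Hom(\mathcal A,\mathcal B)$. Since $\mathcal B$ has depth three,
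$$\operatorname{Ext}^1(\mathcal A,\mathcal B)=H^1(U,\mathcal H),\quad \operatorname{Ext}^2(\mathcal A,\mathcal B)\subseteq H^2(U,\mathcal H),\quad \mathcal Ext^1(\mathcal A,\mathcal B)_p=H^2_p(\mathcal H). \tag{1.1.2}$$
In particular, $\operatorname{Ext}^1$ and $\mathcal Ext^1$ both vanish if $\mathcal H$ is $\mathcal O_X$ or a twist of an Ulrich sheaf.

Let $V(\mathcal A,\mathcal B)$ be the image of the localization map
$$\operatorname{Ext}^1(\mathcal A,\mathcal B)\to\bigoplus_{p\in\Xi}\mathcal Ext^1(\mathcal A,\mathcal B)_p ,$$
and let $\sigma$ be the dimension of the target. The kernel is $H^1(X,\mathcal H)$. Call the pair *good* if localization is injective for both $(\mathcal A,\mathcal B)$ and $(\mathcal B,\mathcal A)$.

**1.2 Lemma.** *(a) $V(\mathcal B,\mathcal A)$ is the annihilator of $V(\mathcal A,\mathcal B)$ under a sum of perfect pairings at the nodes, and $\operatorname{Ext}^1(\mathcal B,\mathcal A)=H^2(X,\mathcal H)^*$.*

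*(b) If $H^1(X,\mathcal H)=0$ and $h^2(X,\mathcal H)\le\sigma-\dim V(\mathcal A,\mathcal B)$, the pair is good.*

*(c) If the pair is good and $\mathcal Ext^2(\mathcal A,\mathcal B)=0$, then $\operatorname{Ext}^2(\mathcal A,\mathcal B)=0$.*

**1.3 Proof:** Consider the exact sequence
$$H^1(U,\mathcal H)\to\bigoplus_p H^2_p(\mathcal H)\xrightarrow{\alpha}H^2(X,\mathcal H)\to H^2(U,\mathcal H).$$
By Serre duality and local duality, the transpose of $\alpha$ is localization on
$$\operatorname{Ext}^1(\mathcal H,\mathcal O_X)=H^1(U,\mathcal H^\vee)=\operatorname{Ext}^1(\mathcal B,\mathcal A).$$
This gives (a). The inequality in (b) makes $\alpha$ surjective, so its transpose is injective. In (c), $H^2(X,\mathcal H)$ surjects onto $\operatorname{Ext}^2(\mathcal A,\mathcal B)$ and maps to zero in $H^2(U,\mathcal H)$, so (1.1.2) applies. ♣

**1.4** Let $G$ be a quintic form. The obstruction to extending a sheaf $E$ to $\{f+\varepsilon G=0\}$ modulo $\varepsilon^2$ is a class $\operatorname{ob}_G\in\operatorname{Ext}^2(E,E)$, natural in $E$. Up to sign it is $G$ times the periodicity operator of [Ei]. At a node, that operator identifies the local $\operatorname{Ext}^1$ and $\operatorname{Ext}^3$ of admissible sheaves.

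Consider an extension of admissible sheaves
$$0\to S\xrightarrow{\iota}E\xrightarrow{\pi}Q\to0$$
with $E$ locally free. Assume that at each $p\in\Xi$ the non-free summands of $S_p$ all have the same type. The local class of the extension is then an invertible matrix $A_p$, empty if $S_p$ is free. Varying the extension class by $\eta\in\operatorname{Ext}^1(Q,S)$ gives the Kodaira–Spencer class $\iota\eta\pi$.

**1.5 Proposition.** *There are constants $c_p\ne0$, depending only on $p$ and on the type occurring in $S_p$, such that in $H^3(X,\mathcal O_X)=\mathbf C$,*
$$\operatorname{Tr}(\iota\eta\pi\circ\operatorname{ob}_G)=\sum_p c_p\,G(p)\operatorname{tr}(A_p^{-1}\eta_p).$$

**1.6 Proof:** Since $U$ is not complete, $H^3(U,\mathcal Hom(Q,S))=0$. So $\eta\circ\operatorname{ob}_G\in\operatorname{Ext}^3(Q,S)$ is a sum of classes supported at the nodes. On such classes the trace is the composition
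$$\operatorname{Ext}^3_{\{p\}}(Q,S)\to H^3_p(\mathcal End\,E)\to H^3_p(\mathcal O_X)\to H^3(X,\mathcal O_X). \tag{1.6.1}$$
An endomorphism $\iota h\pi$ has square zero, so (1.6.1) kills $H^3_p(\mathcal Hom(Q,S))$. It therefore factors through the quotient $\mathcal Ext^3(Q,S)_p$. There our class is $G(p)\eta_p$, under periodicity.

Choose bases in which $A_p=1$. The local extension is now a sum of copies of (1.1.1) and a split extension of free modules. Off-diagonal entries of $\eta_p$ contribute no trace. The formula follows, with $c_p$ determined by (1.1.1).

It remains to see that (1.6.1) is nonzero for (1.1.1). Its source is $\operatorname{Hom}(I^\vee,H^3_p(I))$. Let $s$ generate the socle of $H^3_p(\mathcal O)$, and consider
$$\mathcal O^2\to H^3_p(\mathcal O)^2,\qquad(a_1,a_2)\mapsto(a_1s,0).$$
This map kills $I\subset\mathfrak m\mathcal O^2$. Its image lies in $H^3_p(I)$, because $H^3_p(I^\vee)$ injects into $H^3_p(\mathcal O)^2$ and the composition $\mathcal O^2\to I^\vee\to\mathcal O^2$ has entries in $\mathfrak m$. So it comes from the source of (1.6.1), and its trace is $s$. By duality $s$ has nonzero image in $H^3(X,\mathcal O_X)$, since a global section generates $\omega_X$ at $p$. ♣

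**1.7 Lemma.** *Consider a family of vector bundles on $X$ over a smooth base. Let $E$ be a simple member at which the Kodaira–Spencer map $\operatorname{ks}$ is surjective. Suppose that the one-form $v\mapsto\operatorname{Tr}(\operatorname{ks}(v)\circ\operatorname{ob}_G)$ is $d\Phi$, that $E$ is a critical point of $\Phi$, and that the kernel of the Hessian lies in $\ker\operatorname{ks}$. Then $E$ deforms to bundles $E_\varepsilon$ on $\{f+\varepsilon G=0\}$, and*
$$\operatorname{Ext}^1(E_\varepsilon,E_\varepsilon)=\operatorname{Ext}^2(E_\varepsilon,E_\varepsilon)=0$$
*for small $\varepsilon\ne0$.*

**1.8 Proof:** By Serre duality, $\operatorname{Ext}^1(E,E)$ and $\operatorname{Ext}^2(E,E)$ have the same dimension $d$. The relative moduli space of simple bundles is thus cut out near $E$ by $d$ equations in $(z,\varepsilon)\in\mathbf C^d\times\mathbf C$. As $\operatorname{ks}$ is surjective, the fiber over $\varepsilon=0$ is the whole germ $\mathbf C^d$. So the equations have the form $\varepsilon h(z,\varepsilon)=0$.

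The scheme $\{h(z,0)=0\}$ is the largest one over which the universal bundle extends to first order in $\varepsilon$. It is therefore the zero scheme of $\operatorname{ob}_G$, a section of the bundle of groups $\operatorname{Ext}^2(E_z,E_z)$. Serre duality identifies this section with a one-form, whose pullback to our base is $d\Phi$. The hypothesis on the Hessian says that $z=0$ is a reduced isolated zero, so $\partial h/\partial z$ is invertible. The implicit function theorem gives a reduced isolated point $E_\varepsilon$ in each nearby fiber. Hence $\operatorname{Ext}^1(E_\varepsilon,E_\varepsilon)=0$, and $\operatorname{Ext}^2$ vanishes by duality. ♣

**1.9** Call a subspace $V\subset\mathbf C^\Sigma$, with $|\Sigma|\ge2$, *connected* if it does not split as a direct sum along a nontrivial partition of $\Sigma$. Its annihilator is then connected too.

For connected $V$ and general weights with sum zero, the function $\sum t_p\log v_p$ has a nondegenerate critical point on $\mathbf P(V)$, off the coordinate hyperplanes. Indeed, its critical points are nondegenerate and are counted by the beta invariant [OT], which is positive for connected matroids [Cr]. The pairs (critical point, weights) form a vector bundle over the complement of the hyperplanes. So a general point of $\mathbf P(V)$ is a nondegenerate critical point for suitable weights.

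## 2 A quintic with one hundred nodes

**2.1** Let $x_i,y_i$, for $i\in\mathbf Z/5$, be linear forms defining ten general hyperplanes. From now on
$$f=\prod x_i-\prod y_i .$$
The singular points of $X$ on the hyperplanes are the hundred nodes $x_i=x_j=y_k=y_l=0$, and these make up $\Xi$. Any other singular points are isolated, since a singular curve would meet the hyperplanes. We need not exclude them.

A *word* is a cyclic ordering of the ten letters in which $x$'s and $y$'s alternate. Give each consecutive pair $xy$ a generator $e$. For consecutive pairs $xy\,x'y'$, impose the relation $ye=x'e'$. The matrix of relations has determinant $\pm f$, so it presents an admissible Ulrich sheaf $\mathcal L$ of rank one. The reversed word gives $\mathcal L^\vee(4)$.

Eliminating generators shows that $\mathcal L$ is non-free at a node exactly when the four letters vanishing there alternate in the word. The type is then determined by their cyclic order. There are fifty such nodes.

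For $a+b\ne0$, let $L(a,b)$ be the sheaf of the word in which $x_i$ is followed by $y_{i+a}$ and $y_k$ by $x_{k+b}$. Put
$$\begin{aligned}
L&=L(0,1): &&x_0y_0\,x_1y_1\,x_2y_2\,x_3y_3\,x_4y_4,\\
M&=L(0,2): &&x_0y_0\,x_2y_2\,x_4y_4\,x_1y_1\,x_3y_3,\\
N&=L(1,1): &&x_0y_1\,x_2y_3\,x_4y_0\,x_1y_2\,x_3y_4,
\end{aligned}$$
and $K=L(-1,0)=L^\vee(4)$.

Let $e_i$ be the generator of $L(a,b)$ at $x_iy_{i+a}$. The elements $y_{i+a}e_i$ satisfy the relations of $L(2a+b,-a)$, which gives an exact sequence
$$0\to L(2a+b,-a)(-1)\to L(a,b)\to\bigoplus_i\mathcal O_{\{x_i=y_{i+a}=0\}}\to0. \tag{2.1.1}$$

With $H$ the hyperplane class, we claim that
$$[M]+[N]=[L]+2H\quad\text{in }\operatorname{Cl}(X). \tag{2.1.2}$$
A generator vanishes along the plane $P_{ik}=\{x_i=y_k=0\}$, to order one, exactly when it lies outside the part of the word running from $x_i$ to $y_k$. Adding the five divisors gives $5[L(a,b)]=\sum(4-j)P_{ik}$, where $0\le j\le4$ and $k=i+a+j(a+b)$. For $k-i=0,\dots,4$, the values of $j$ for $L,M,N$ are
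$$(0,1,2,3,4),\qquad(0,3,1,4,2),\qquad(2,0,3,1,4).$$
Since $\sum P_{ik}=5H$, the two sides of (2.1.2) differ by torsion. The class group of a node is $\mathbf Z$, so the difference is a line bundle. It is trivial because $\operatorname{Pic}X=\mathbf Z$.

By (2.1.2) and (1.1.2), there are no extensions in either direction between $L$ and $M$, or between $L$ and $N$. Doubling all indices in (2.1.2) shows that $\mathcal Hom(M,L(0,-1))(2)$ is Ulrich.

**2.2** Let $\Pi_i=\{x_i=y_i=0\}$. Write $(k,l)$ for the node $x_k=y_l=0$ of $\Pi_0$, and $(k,l)_i$ for its translate in $\Pi_i$. Translation of indices permutes all our constructions, so we often argue for $i=0$ only.

The nodes where $L$ is non-free correspond to unordered pairs of disjoint nonempty arcs of $\mathbf Z/5$. The arc $\{j,\dots,k-1\}$ contributes the equations $y_j=x_k=0$. These nodes fall into three sets:

- $\Sigma_1$, the 25 translates of $(1,1),(2,2),(1,3),(2,3),(2,4)$;
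- $R$, the 15 translates of $(1,2),(3,4),(1,4)$;
- $T$, the 10 translates of $\{\{3\},\{0\}\}$ and $\{\{2,3\},\{0\}\}$, which lie on no $\Pi_i$.

Put $\Sigma_2=R\cup T$. The words show that $M$ has the type of $L$ on $\Sigma_1$ and is free on $\Sigma_2$. Let $\Sigma_3$ consist of the other 25 nodes where $M$ is non-free. By (2.1.2), $N$ has the type of $L$ on $\Sigma_2$, has the type opposite to $M$ on $\Sigma_3$, and is free elsewhere.

Let $p_i=(1,1)_i=\Pi_i\cap\Pi_{i+1}$, and let $p_{i1},p_{i2},p_{i3}$ be $(1,3)_i,(2,3)_i,(2,4)_i$. No three of $p_i,p_{i1},p_{i2},p_{i3},p_{i-1}$ are collinear: for $i=0$ they are the consecutive intersections of the six general lines $y_1,x_1,y_3,x_2,y_4,x_4$ in $\Pi_0$.

Write $\chi_k=x_k/y_k$ and set
$$\kappa=\prod_i(\chi_{i+2}\chi_{i+4})(p_i)^{-1},\qquad \mu=\prod_i\frac{x_{i+4}}{y_{i+2}}(p_i).$$
Then
$$\mu^2\kappa=\prod_i\frac{x_{i+4}\,y_{i+4}}{x_{i+2}\,y_{i+2}}(p_i)$$
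depends only on the hyperplanes. Its twenty factors are distinct $5\times5$ determinants of the linear forms, so it is nonconstant, and we may assume it differs from $1$. Rescaling $x_0$ gives $\kappa$ any nonzero value. We assume from now on that $\kappa$ is equal or close to $1$, so that $\mu\ne1$.

**2.3** One case of (2.1.1) is
$$0\to K\to L(0,-1)(1)\to\bigoplus_i\mathcal O_{\Pi_i}(1)\to0. \tag{2.3.1}$$
For $b=1,2$ we have $\mathcal Hom(L(0,b),\mathcal O_{\Pi_i})=\mathcal O_{\Pi_i}$. So there are connecting maps
$$\partial_b\colon\mathcal U:=\bigoplus_iH^0(\mathcal O_{\Pi_i}(1))\to\operatorname{Ext}^1(L(0,b),K).$$
Let $p$ be a node where $L(0,b)$ and $K$ have opposite types. Up to a nonzero constant, the local class of $\partial_b(u)$ is
$$\begin{cases}0&\text{if }p\text{ lies on no }\Pi_i,\\ u_i(p)&\text{if }p\text{ lies only on }\Pi_i,\\ u_j(p)-\rho\,u_i(p),\ \ \rho\neq 0,&\text{if }p=\Pi_i\cap\Pi_j.\end{cases}\tag{2.3.2}$$
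Indeed, $L(0,-1)$ is free in the second case and has the type of $L(0,b)$ in the third. In both cases the local connecting map is therefore onto $\mathbf C$. In the third case its kernel contains the image of the local isomorphism $L(0,b)\to L(0,-1)$ given by $e_i\mapsto e_i$, $e_j\mapsto\rho e_j$.

We find $\rho$ from the relation $y_ie_i=(\prod\chi_k)x_je_j$, where $k$ runs over the indices between $i$ and $j$ in the word. At $p_i$ this gives
$$\rho=(\chi_{i+2}\chi_{i+3}\chi_{i+4})(p_i)\ \text{ if }b=1,\qquad \rho=\chi_{i+3}(p_i)\ \text{ if }b=2. \tag{2.3.3}$$
The coordinates at the fifteen points $p_{ij}$ determine $u$, so $\partial_b$ is injective even after localization.

**2.4 Lemma.** *The pairs $(M,K)$ and $(N,K)$ are good. The subspaces*
$$V_M=\operatorname{Ext}^1(M,K)\subset\mathbf C^{\Sigma_1},\qquad V_N=\operatorname{Ext}^1(N,K)\subset\mathbf C^{\Sigma_2}$$
*are connected. The maps $\partial_2\colon\mathcal U\to V_M$ and $V_N\to\mathbf C^T$ are isomorphisms.*

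**2.5 Proof:** From (2.3.1) we obtain the exact sequence
$$0\to\mathcal Hom(M,K)\to\mathcal Hom(M,L(0,-1))(1)\to\bigoplus\mathcal O_{\Pi_i}(1)\to\mathbf C^{\Sigma_1}\to0.$$
The second term is an Ulrich sheaf twisted by $-1$, so it has no cohomology. Hence $\partial_2$ is bijective, and $\mathcal Hom(M,K)$ has $h^1=0$ and $h^2=25-15$. Lemma 1.2(b) applies.

On $V_M$ the coordinates at the $p_{ij}$ form a basis. The coordinate at $p_i$ involves all six of those belonging to $\Pi_i$ and $\Pi_{i+1}$, and no coordinate vanishes identically. So $V_M$ is connected.

Now relabel the forms by $\tilde x_i=x_{-i}$, $\tilde y_k=y_{-k-1}$. Then $\tilde M=N^\vee(4)$ and $\tilde K=K^\vee(4)$, so $\mathcal Hom(\tilde M,\tilde K)=\mathcal Hom(K,N)$. Thus $(N,K)$ is good, and $V_N$ is the annihilator of $\tilde V_M$. It remains to show that $\tilde V_M\to\mathbf C^R$ is injective.

We work in the new labels and omit tildes. The set $R$ now consists of the translates of $(1,1),(1,3),(2,4)$. Suppose $\partial_2(u)$ vanishes there. On $\Pi_i$ we can write
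$$u_i=\alpha_ix_{i+1}+\beta_iy_{i+3}=\gamma_ix_{i+2}+\delta_iy_{i+4}.$$
Evaluation at $(1,4)_i$ gives $\beta_i=\gamma_i\cdot(x_{i+2}/y_{i+3})((1,4)_i)$. By (2.3.3), the condition at $p_i$ is $\gamma_{i+1}=\beta_i$. In the old labels, the product of the five ratios is $\mu\ne1$. So all $\beta_i$ and $\gamma_i$ vanish, and $u=0$. ♣

**2.6 Lemma.** *The pair $(L,K)$ is good, and $V_L=\operatorname{Ext}^1(L,K)$ fits in an exact sequence*
$$0\to\mathcal U\xrightarrow{\partial_1}V_L\to\mathbf C^T\to0.$$
*For $q\in T$, let $v^q\in V_L$ lift the basis vector at $q$. Let $\psi_i$ be the linear form on $\mathbf C^{\Sigma_1\cup\Sigma_2}$, vanishing on $\partial_1\mathcal U$, which is the coordinate at $p_i$ minus its expression in the coordinates at the $p_{ij}$ and $p_{i+1,j}$. Then for each $q$, some $\psi_i(v^q)$ is nonzero.*

**2.7 Proof:** For the sheaf $\mathcal L$ of any word, the symmetric square of its presentation is a complex
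$$0\to\mathcal O_{\mathbf P^4}(-2)^{10}\to\mathcal O_{\mathbf P^4}(-1)^{25}\to\mathcal O_{\mathbf P^4}^{15}.$$
It is exact off $\Xi$, hence everywhere by the acyclicity lemma. Its cokernel has depth at least two, so is the reflexive square of $\mathcal L$. The twist of this cokernel by $-4$ has $h^1=0$ and $h^2\ge50-25$. Taking $\mathcal L=K$ and $\mathcal L=L$ shows that the pair is good. Lemma 1.2(a) then gives $\dim V_L=25$.

Let $\phi$ be the matrix whose $i$th row is the relation $x_{i+1}e_{i+1}-y_ie_i$, and let $a$ be a skew matrix of linear forms. The matrix $\left(\begin{smallmatrix}a&\phi\\-\phi^t&0\end{smallmatrix}\right)$ has Pfaffian $\pm f$, so it presents an extension of $L$ by $K$ on $X$; compare [BL]. At the node $p$ given by two arcs, the left kernel of $\phi(p)$ has a basis $k,k'$ whose supports are exactly those arcs. The extension splits at $p$ exactly when the corank is four. So its local class is a nonzero multiple of $k^ta(p)k'$.

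Let $v(\ell)$ be the class with $a_{30}=-a_{03}=\ell$ and all other entries zero. On $T$ it is given by evaluating $\ell$ at
$$q_1=\{\{3\},\{0\}\},\quad q_2=\{\{2,3\},\{0\}\},\quad q_3=\{\{3\},\{0,1\}\}.$$
In the plane $x_4=y_0=0$, these are the non-collinear points $y_3=x_1=0$, $y_2=x_1=0$ and $y_3=x_2=0$. Hence $V_L\to\mathbf C^T$ is onto, and the sequence is exact by dimension.

The class with $a_{40}=-a_{04}=\ell$ is supported on $\Pi_0$. It therefore lies in $\partial_1\mathcal U$ and is killed by $\psi_0$. This expresses the unique relation $\sum\gamma_p\,p=0$ among $p_0,p_{01},p_{02},p_{03}$. Since $x_4k_3=y_4k_4$, we get
$$\psi_0(v(\ell))=\ell(z),\qquad z=\sum_{p\in\{p_0,p_{01},p_{02}\}}\gamma_p\frac{y_4}{x_4}(p)\,p .$$
The point $[z]$ lies on the line $x_0=x_4=y_0=0$, and depends only on the restrictions of the forms to $\Pi_0$.

It suffices to treat $q_2$ and $q_1$. For $q_2$ take $\ell=y_3$. It vanishes at $p_{01}$ and $p_{02}$ but not at $p_0$, so $\ell(z)\ne0$. For $q_1$ we need $[z],q_2,q_3$ to be non-collinear. Adding a multiple of $x_0$ to $y_2$ fixes $[z]$ and $q_3$, and moves $q_2$ along the line $x_1=0$, which misses $q_3$. So the three points are non-collinear for general hyperplanes. ♣

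**2.8 Lemma.** *The pair $(N,M)$ is good, and $W=\operatorname{Ext}^1(N,M)\subset\mathbf C^{\Sigma_3}$ is connected.*

**2.9 Proof:** Let $z_1,\dots,z_{10}$ be the cyclic sequence $x_0,y_1,x_3,y_4,x_1,y_2,x_4,y_0,x_2,y_3$. Put $\Lambda_j=\{z_j=z_{j+1}=0\}$ and $Z=\bigcup\Lambda_j$. Applying (2.1.1) to $(1,1)$ and then to $(3,-1)$ gives $\mathcal Hom(N,M)=\mathcal I_{Z/X}(2)$.

Consecutive planes meet in lines. The 25 pairs of planes at cyclic distance at least three meet at the points of $\Sigma_3$. We have an exact sequence
$$0\to\mathcal O_Z\to\bigoplus\mathcal O_{\Lambda_j}\to\bigoplus\mathcal O_{\Lambda_j\cap\Lambda_{j+1}}\oplus\mathbf C^{\Sigma_3}\to0,$$
so $h^0(\mathcal O_Z(2))-h^1(\mathcal O_Z(2))=60-30-25=5$.

A *piecewise quadric* is a collection of quadratic forms on the $\Lambda_j$ which agree along the ten lines. By (1.1.2), $W$ is the space of piecewise quadrics modulo global ones, and localization records the jumps on $\Sigma_3$. Adding the planes in order bounds the dimension of the space of piecewise quadrics by $6+7\cdot3+2+1=30$.

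The quadrics containing $\Lambda_1\cup\Lambda_2\cup\Lambda_3$ are spanned by $z_1z_3,z_2z_3,z_2z_4$, and these are independent on $\Lambda_5$. So the 15 global quadrics are independent on $\Lambda_1\cup\dots\cup\Lambda_5$. They give all sections there without jumps, since those have at most $6+3+3+2+1=15$ parameters. For $6\le j\le9$, a quadratic form on $\Lambda_j$ is determined by its restriction to $\Lambda_{j-1}\cap\Lambda_j$ and its values at the three non-collinear points shared with $\Lambda_{j-3},\Lambda_{j-4},\Lambda_{j-5}$.

Thus a class with no jumps off $\Lambda_{10}$ is represented by zero on $\Lambda_1,\dots,\Lambda_9$ and a multiple of $z_9z_2$ on $\Lambda_{10}$. The form $z_9z_2$ is nonzero at the five points of $\Sigma_3\cap\Lambda_{10}$. It follows that $h^0(\mathcal O_Z(2))=15$, so $\mathcal I_{Z/X}(2)$ has $h^1=0$ and $h^2=10$. As $\dim W\le15$, the pair is good.

We have also shown that each $\Sigma_3\cap\Lambda_j$ is a minimal support of a vector of $W$. A splitting of $W$ cannot divide a minimal support, and these overlapping sets connect $\Sigma_3$. ♣

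**2.10** For $\xi\in W$, let $0\to M\to F_\xi\to N\to0$ be the corresponding extension. It splits locally on $\Sigma_1\cup\Sigma_2$, where $F_\xi$ is the sum of a free module and one of the type of $L$. So $\mathcal Hom(K,-)$ and $\mathcal Hom(-,K)$ keep it exact, and $(F_\xi,K)$ is good.

Lemma 1.2(c) gives $\operatorname{Ext}^2(N,K)=0$. Hence $V_\xi=\operatorname{Ext}^1(F_\xi,K)\subset\mathbf C^{\Sigma_1}\oplus\mathbf C^{\Sigma_2}$ is an extension
$$0\to V_N\to V_\xi\to V_M\to0. \tag{2.10.1}$$
All these groups have constant dimension, so they vary continuously with $\xi$ and $\kappa$.

**2.11 Lemma.** *For general $\xi$, the subspace $V_\xi$ differs from $V_M\oplus V_N$.*

**2.12 Proof:** One example suffices. Let $e_i$ and $d_i$ be the generators of $M$ and $N$, so that $y_ie_i=x_{i+2}e_{i+2}$ and $y_{i+1}d_i=x_{i+2}d_{i+2}$. Consider the rational section $\hat e=x_3e_0/y_1=y_3e_1/x_0$ of $M$. Inside the sheaf of rational sections of $M\oplus N$, let $F$ be generated by $M$, by $d_0'=d_0+\hat e$, and by $d_1,\dots,d_4$. This is an extension of $N$ by $M$. Only two relations change, and they become
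$$y_1d_0'-x_2d_2=x_3e_0,\qquad x_0d_0'-y_4d_3=y_3e_1 .$$

So there is a map $h\colon F\to\mathcal O_{\Pi_4}$ sending $e_4$ to $1$ and the other generators to zero. Pull back (2.3.1) along $\ell h$, with $\ell$ a general linear form. The resulting class vanishes on $T$. If it lay in $V_M\oplus V_N$, it would vanish on all of $\Sigma_2$, by Lemma 2.4.

Consider the node $p=(1,2)_4\in R$, where $x_4=y_4=x_0=y_1=0$. Put $d_4'=d_4+(x_3y_3/y_0y_2)e_4$. Near $p$ the two relations read
$$y_1d_0'=\frac{x_2x_4}{y_3}d_4',\qquad x_0d_0'=\frac{y_0y_2y_4}{x_1x_3}d_4'.$$
Thus $d_0'$ and $d_4'$ generate a summand $N_p\cong L_p$ of $F_p$, which $h$ maps onto $\mathcal O_{\Pi_4,p}$. By (2.3.2) the class is nonzero at $p$. ♣

**2.13 Lemma.** *The 75 points of $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ impose at least 73 independent conditions on quintics.*

**2.14 Proof:** Represent each node by the vector $x_i\wedge x_j\wedge y_k\wedge y_l$. In a linear relation among the evaluations, write the coefficient of this node as $\nu_{ij;kl}$ divided by the product of the other six forms. Then $\nu$ is alternating in each pair of indices.

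Test the relation on the product of the five forms other than $x_i,x_j,y_k,y_l,y_s$. This gives $\nu_{ij;kl}+\nu_{ij;ls}+\nu_{ij;sk}=0$, and the same holds in the first pair of indices. So
$$\nu_{ij;kl}=h_{ik}-h_{il}-h_{jk}+h_{jl}$$
for a $5\times5$ matrix $h$, unique up to a nine-dimensional space.

Our relation vanishes at the translates of $(3,1),(3,2),(4,2)$, which are not among the 75 points. Decompose $h$ into components $h_{ik}=\zeta^ih_{k-i}$ with $\zeta^5=1$. The conditions become
$$h_0-h_1=\zeta^3(h_2-h_3),\quad h_0-h_2=\zeta^3(h_2-h_4),\quad h_0-h_2=\zeta^4(h_1-h_3).$$
They have rank two for $\zeta=1$ and rank three otherwise. So there are at most $25-14-9=2$ independent relations. ♣

## 3 Bundles on the nodal quintic

**3.1** Write $r=2n+m$ with $n\ge1$ and $m\in\{0,1\}$. Consider extensions
$$0\to S=K^n\to E\to Q=L^{n-m}\oplus F_\xi^m\to0 .$$
Such an $E$ is Ulrich of rank $r$. Its class $A$ is an $n\times n$ matrix. The first $n-m$ columns have entries in $V_L$, and the last $m$ have entries in $V_\xi$. Localizing gives numerical matrices $A_p$ for $p\in\Sigma_1\cup\Sigma_2$.

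Let $\Omega$ be the smooth variety of pairs $(\xi,A)$ for which all $\det A_p$ and all coordinates $\xi_p$ are nonzero. We omit $\xi$ when $m=0$. By 1.1, $\Omega$ parametrizes vector bundles.

The group $\Gamma=GL_n\times GL_{n-m}\times GL_m$ acts by row and column operations without changing $E$. When $m=1$, rescaling $N$ also leaves $E$ unchanged. It rescales $\xi$ and the last columns of the $A_p$ with $p\in\Sigma_2$.

Call weights $t\in\mathbf C^{\Sigma_1\cup\Sigma_2\cup\Sigma_3}$ *balanced* if their sums over $\Sigma_1\cup\Sigma_2$ and over $\Sigma_2\cup\Sigma_3$ both vanish. Put
$$\Phi_t=\sum_{p\in\Sigma_1\cup\Sigma_2}t_p\log\det A_p+m\sum_{p\in\Sigma_3}t_p\log\xi_p .$$

**3.2 Proposition.** *The Kodaira–Spencer map of $\Omega$ is surjective everywhere. For every balanced $t$ there is a quintic $G$ whose obstruction one-form on $\Omega$ is $d\Phi_t$.*

**3.3 Proof:** A first-order deformation of $E$ is locally trivial. Since $(Q,S)$ is good, its image in $\operatorname{Ext}^1(S,Q)$ vanishes, so the subsheaf $S$ deforms with it. Now $S$ is rigid, and by 2.1 a deformation of $Q$ only deforms the summand $F_\xi$. As $F_\xi$ is free on $\Sigma_3$ and $(N,M)$ is good, the same argument shows that $F_\xi$ deforms only through $\xi$. This proves surjectivity.

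Put $t_p=c_pG(p)$, using the type of $K$ on $\Sigma_1\cup\Sigma_2$ and the type of $M$ on $\Sigma_3$. Along vectors which fix $\xi$, Proposition 1.5 says that the obstruction form is $d\Phi_t$.

If $m=1$, let $S'=\ker(E\to N)$. It is determined by the first $n-1$ columns of $A$ and the image of the last column in $V_M^n$. By (2.10.1), the vectors fixing these data, together with those fixing $\xi$, span the tangent space. Along the former we apply Proposition 1.5 to $0\to S'\to E\to N\to0$.

- At $p\in\Sigma_1$, the module $S'_p$ is free and $A_p$ is constant.
- At $p\in\Sigma_2$, it has the type of $K$. The local class is the last column of $A_p$ modulo the others, which is a constant multiple of $\det A_p$.
- At $p\in\Sigma_3$, it has the type of $M$, and the local class is $\xi_p$.

So the obstruction form is $d\Phi_t$ in these directions too.

For $n=m=1$ the variety $\Omega$ is nonempty, and the obstruction form kills the rescalings of $K$ and of $N$. Hence the weights $c_pG(p)$ are always balanced. By Lemma 2.13, all balanced weights occur. ♣

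**3.4** Call $A$ *irreducible* if there is no proper nonzero subspace $C\subset\mathbf C^{n-m}\oplus\mathbf C^m$, compatible with the direct sum, such that $A_p(C)$ is independent of $p\in\Sigma_1$. This is an open condition.

**3.5 Lemma.** *If $A$ is irreducible, then $E$ is simple, and every sufficiently small deformation of $E$ to a smooth quintic is a stable Ulrich bundle.*

**3.6 Proof:** The sheaves $K,L,M,N$ are stable, pairwise non-isomorphic, and have the same Hilbert polynomial. So an endomorphism of $E$ preserves $S$. It acts on $S$ by a matrix $h_1$ and on $Q$ by a block diagonal matrix $h_2$, with $h_1A_p=A_ph_2$. Taking $C$ to be an eigenspace of $h_2$ shows that $h_1=h_2$ is scalar. As $\operatorname{Hom}(Q,S)=0$, the bundle $E$ is simple.

The Ulrich condition is open. Suppose that non-stable deformations on smooth quintics accumulate at $E$. Each has a proper Ulrich subbundle. By properness of the relative Quot scheme, there is a family over a discrete valuation ring, with smooth generic quintic, in which such a subbundle specializes flatly to a subsheaf $E'\subset E$. The determinant on the generic fiber is a power of $\mathcal O(1)$. The special fiber is an integral principal divisor, so $\det E'$ is a multiple of $H$ in $\operatorname{Cl}(X)$.

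Since $E'$ has the same reduced Hilbert polynomial as $E$, its Jordan–Hölder factors are $K^a,L^b,M^c,N^d$ for some $a,b,c,d$. Triviality of its class at the nodes of $\Sigma_1$ and $\Sigma_2$ gives $a=b+c=b+d$. Thus $E'\cap S=K\otimes C_1$, and the image of $E'$ in $Q$ is $(L\otimes C_0)\oplus F_\xi^c$, where $C_1$ and $C=C_0\oplus\mathbf C^c$ both have dimension $a$. Here $0<a<n$. The existence of $E'$ forces $A_p(C)=C_1$ for all $p$, which contradicts irreducibility. ♣

## 4 Critical points

We place weights first on the twenty nodes $P=\{p_i,p_{ij}\}$, then on $\Sigma_2$, and last on $\Sigma_3$. The first step needs rigid tuples of matrices of every size.

**4.1 Lemma.** *There are integers $0\le a_1,\dots,a_4\le n$ with*
$$\sum_i(a_i-n/2)^2=1+m(n-1), \tag{4.1.1}$$
*and diagonalizable $n\times n$ matrices $Y_1,\dots,Y_4$ with the following properties. The matrix $Y_i$ has eigenvalues $\theta_i^+\ne\theta_i^-$ of multiplicities $a_i$ and $n-a_i$. The $Y_i$ have no common invariant subspace. Finally $Y_1+\dots+Y_5=0$, where $Y_5=\operatorname{diag}(0^{n-m},1^m)$.*

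**4.2 Proof:** Consider $\alpha=(n;a_1,\dots,a_4,m)$ on the star graph with five legs of length one. By [CB, Thm. 1 and §4], if $\alpha$ is a positive real root, then there is an irreducible tuple with these multiplicities and sum zero, for general eigenvalues of total trace zero. Shifting by scalars, rescaling and conjugating then normalizes $Y_5$. Equation (4.1.1) says that the Tits form of $\alpha$ equals one.

If $m=0$, we are on the affine diagram $\tilde D_4$, where this equation characterizes real roots. For odd $n$ take all $a_i=(n-1)/2$. For even $n$ take $(n/2-1,n/2,n/2,n/2)$.

If $m=1$, we must write $4n$ as a sum of four squares, each of the parity of $n$. For even $n$ this is Lagrange's theorem. For odd $n$, the number $4n-1\equiv3\pmod 8$ is a sum of three odd squares. To see that $\alpha$ is a real root, reflect at the first four legs so that $a_i\le n/2$. Reflection at the center then replaces $n\ge 1$ by
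$$n'=n+1-\sum|a_i-n/2|<n.$$
Reflections preserve (4.1.1), so $n'\ge0$. Repeating, we reach the simple root $(0;0,0,0,0,1)$. So $\alpha$ and its reflections at the first four legs are real roots. They are positive because their last coordinate is one, and hence $0\le a_i\le n$. ♣

**4.3** Let $u$ be an $n\times n$ matrix whose first $n-m$ columns have entries in $\partial_1\mathcal U$ and whose last $m$ have entries in $V_M$. Its local matrices $A_{ij}$ at the points $p_{ij}$ are free coordinates. Rescaling columns by constants changes each $\log\det$ only by a constant. After doing so, (2.3.2) and (2.3.3) give the matrix at $p_i$ as
$$J_i=\sum_jA_{i+1,j}-\sum_j\lambda_{ij}A_{ij}D_i ,$$
where
$$D_0=\dots=D_3=1,\qquad D_4=D=\operatorname{diag}(1^{n-m},\kappa^m).$$
Here $\kappa$ is the product of the five ratios between the two values in (2.3.3). For each $i$, the numbers $\lambda_{i1},\lambda_{i2},\lambda_{i3}$ are nonzero and distinct, by the general position noted in 2.2.

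For nonzero weights with sum zero, consider
$$\Phi_0=\sum t_{ij}\log\det A_{ij}+\sum s_i\log\det J_i .$$
Put $B_i=s_iJ_i^{-1}$ and $g_i=B_{i-1}(D_iB_i)^{-1}$, so that
$$g_0g_1g_2g_3g_4D=1. \tag{4.3.1}$$
The critical equations are
$$t_{ij}A_{ij}^{-1}=(\lambda_{ij}-g_i)D_iB_i . \tag{4.3.2}$$
Set $\varphi_i(g)=\sum_jt_{ij}\,g/(\lambda_{ij}-g)$ and $\tau_i=\sum_jt_{ij}$. Substituting (4.3.2) into $B_iJ_i=s_i$ gives
$$\varphi_{i+1}(g_{i+1})=D_i^{-1}\varphi_i(g_i)D_i+\tau_i+s_i . \tag{4.3.3}$$
Conversely, invertible $B_i$ satisfying (4.3.3), with all $\lambda_{ij}-g_i$ invertible, give a critical point by (4.3.2). The same holds over the dual numbers.

We now choose a scalar solution at $\kappa=1$. Consider pairs $(a_{ij},\beta_i)$ with $\beta_i\ne0$ which satisfy
$$\sum_j\frac{a_{ij}\lambda_{ij}}{\lambda_{ij}-\gamma_i}=0\quad(i=1,\dots,4),\qquad\gamma_i:=\beta_{i-1}/\beta_i .$$
They form a vector bundle over an open set of $\beta$'s. This irreducible variety also dominates the space of $a$'s, since for general $a$ each equation is a general quadratic in $\gamma_i$.

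Fix a general $\xi\in W$, and then a general pair $(a,\beta)$. Then $A_{ij}=a_{ij}$, $B_i=\beta_i$ is a critical point for the nonzero weights
$$t_{ij}=a_{ij}\beta_i(\lambda_{ij}-\gamma_i),\qquad s_i=\beta_iJ_i.$$
For $i=1,\dots,4$ we have $\varphi_i'(\gamma_i)=0$ and $\varphi_i''(\gamma_i)\ne0$. Also $\varphi_0'(\gamma_0)\ne0$.

**4.4 Proposition.** *For small $\delta\ne0$ and $\kappa=\exp(2\pi\sqrt{-1}\,\delta)$, there are weights on $P$ with sum zero and an irreducible critical point $u$ of $\Phi_0$ which is nondegenerate modulo $\Gamma$. As $\delta\to0$, they tend to the scalar solution.*

**4.5 Proof:** The Fuchsian system on $\mathbf P^1$ with residues $\delta Y_1,\dots,\delta Y_5$ has monodromy matrices
$$G_i=1+2\pi\sqrt{-1}\,\delta Y_i+O(\delta^2),\qquad G_1\cdots G_5=1.$$
For small $\delta\ne0$ the tuple is irreducible, and $G_i$ is conjugate to $\exp(2\pi\sqrt{-1}\,\delta Y_i)$. After conjugating by a matrix near $1$, we may assume $G_5=D$. Put $g_0=\gamma_0$ and $g_i=\gamma_iG_i$ for $1\le i\le4$. Then (4.3.1) holds.

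For $1\le i\le4$, require $\varphi_i$ to take the same value at the two numbers $\gamma_i\exp(2\pi\sqrt{-1}\,\delta\theta_i^\pm)$. Divided by their difference, this is a linear condition on the $t_{ij}$ which tends to $\varphi_i'(\gamma_i)=0$. So a small change of the $t_{ij}$ achieves it. Since $\varphi_i''(\gamma_i)\ne0$, the derivative $\varphi_i'$ is then nonzero at both numbers. By rescaling the $t_{0j}$ slightly, we also arrange that
$$\sum_{i=0}^4\operatorname{tr}\bigl(g_i\varphi_i'(g_i)\bigr)^{-1}\ne0. \tag{4.5.1}$$

Each $\varphi_i(g_i)$ is now scalar, so we may use (4.3.3) to define the $s_i$. The weights then have sum zero. Taking $B_4=\beta_4$ gives a critical point $u$ near the scalar one. A subspace $C$ as in 3.4 would be invariant under all the $g_i$, so $u$ is irreducible.

Consider a first-order deformation of this critical point, with the weights fixed. By (4.3.3), the matrices $\varphi_0(g_0),\dots,\varphi_4(g_4)$ differ by fixed scalars. Hence they commute with every $g_i$. The $g_i$ generate the full matrix algebra over the dual numbers, by Burnside's theorem and Nakayama's lemma. So the $\varphi_i(g_i)$ remain scalar, with a common first-order variation $\dot c$.

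As $\varphi_i'$ is nonzero at the eigenvalues, each $g_i$ stays diagonalizable, and each eigenvalue moves by $\dot c/\varphi_i'$. Taking determinants in (4.3.1) and using (4.5.1), we find $\dot c=0$. Thus $g_0$ is fixed, and $g_1,\dots,g_4$ move within their conjugacy classes.

By (4.1.1), the classes of $g_1,\dots,g_4,D$ have total dimension
$$\sum2a_i(n-a_i)+2m(n-1)=2n^2-2.$$
At an irreducible tuple, the product map is a submersion onto the matrices of fixed determinant. Its fiber is therefore smooth of dimension $n^2-1$, which is the dimension of the conjugation orbit. So our deformation of the $g_i$ is conjugation by a matrix commuting with $D$. That conjugation, and any variation of $B_4$, come from $\Gamma$. ♣

**4.6** We next extend $u$ to a critical point on $\Omega$. Choose $\xi$, the vectors $v^q$, and a splitting of (2.10.1), all continuously in $\kappa$. For $\varepsilon\ne0$, every extension class can be written uniquely as
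$$A=u+\varepsilon v+w .$$
Here $v$ occupies the first $n-m$ columns and has entries in the span of the $v^q$. The matrix $w$ occupies the last $m$ columns and has entries in $V_N$. For $p\in\Sigma_2$, let $b_p$ denote the last $m$ columns of $A_p$, and $u'_p$ the first $n-m$ columns of $u_p$.

Add $\varepsilon t'$ to the weights $t$ of Proposition 4.4, where $t'$ is general on $\Sigma_2$ and has one further entry at $p_0$ making its sum zero. Up to an additive constant, the sum over $\Sigma_1\cup\Sigma_2$ in $\Phi_{t+\varepsilon t'}$ is
$$\Phi_0(u)+\varepsilon\,\Theta(u,v,w)+O(\varepsilon^2). \tag{4.6.1}$$
Apart from a function of $u$ alone,
$$\Theta=\sum_{p\in P}t_p\operatorname{tr}\bigl(u_p^{-1}(v_p,0)\bigr)+\sum_{q\in T}t'_q\log\det(v_q,b_q)+\sum_{p\in R}t'_p\log\det(u'_p,b_p).$$

We claim that $\Theta$ has a nondegenerate critical point in $(v,w)$ when $u$ is the scalar solution. Let superscripts $+$ and $-$ denote the first $n-m$ and the last $m$ rows. By (4.3.2), the first sum is $\sum_q\nu_q\operatorname{tr}v_q^+$, where
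$$\nu_q=\sum_i\beta_i\psi_i(v^q).$$
Each $\nu_q$ is nonzero, by Lemma 2.6 and the generality of $\beta$. Up to a constant,
$$\begin{aligned}\Theta={}&\sum_{q\in T}\bigl(\nu_q\operatorname{tr}v_q^++t'_q\log\det v_q^+\bigr)\\&+\sum_{q\in T}t'_q\log\bigl(b_q^--v_q^-(v_q^+)^{-1}b_q^+\bigr)+\sum_{p\in R}t'_p\log b_p^-,\end{aligned}$$
where the second line is absent if $m=0$. The first line has the nondegenerate critical point $v_q^+=-(t'_q/\nu_q)\cdot1$.

Let $m=1$. Each row of $b^+$ ranges over $V_N$, and $b^-$ ranges over a coset $b^0+V_N$. Lemma 2.11 and the generality of $a$ give $b^0\notin V_N$. Since $V_N$ is connected, it follows that
$$\{(y+sb^0,s):y\in V_N,\ s\in\mathbf C\}\subset\mathbf C^{\Sigma_2}\oplus\mathbf C$$
is connected. By 1.9, the function $\sum_{\Sigma_2}t'_p\log b_p^-$ has a nondegenerate critical point on the coset. Take this point, together with $v^-=0$ and $b^+=0$. The Hessian of $\Theta$ is block diagonal, and its remaining block is the pairing
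$$\sum_{q\in T}\frac{\nu_q}{b_q^-}\,v_q^-b_q^+ .$$
This pairing is perfect because $V_N\to\mathbf C^T$ is an isomorphism. The claim is proved.

The critical point of $\Theta$ persists for small $\delta$. Fix such a $\delta\ne0$, and restrict $u$ to a slice transverse to its $\Gamma$-orbit. The stabilizer of $u$ consists of scalars, which act trivially on all extension classes. Divide the $(v,w)$-derivatives of (4.6.1) by $\varepsilon$. At $\varepsilon=0$ the critical equations become
$$d\Phi_0=0,\qquad d_{v,w}\Theta=0,$$
and their Jacobian is block triangular and invertible. So for small $\varepsilon\ne0$ and fixed $\xi$ there is a critical point $A$, nondegenerate modulo $\Gamma$.

This $A$ is irreducible, since that is an open condition on its coordinates along $\Sigma_1$. The matrices $A_p$ are invertible on $P\cup\Sigma_2$ by construction. At the five remaining nodes $(2,2)_i$ they are near diagonal matrices with nonzero entries, because $a$ is general. Thus $(\xi,A)\in\Omega$.

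**4.7 Theorem.** *Let $r\ge2$. Every quintic threefold in a nonempty Zariski open subset of $|\mathcal O_{\mathbf P^4}(5)|$ carries a stable Ulrich bundle $E$ of rank $r$ with*
$$\operatorname{Ext}^1(E,E)=\operatorname{Ext}^2(E,E)=0.$$

**4.8 Proof:** Take the point $(\xi,A)$ of 4.6, and write $t$ for its weights on $\Sigma_1\cup\Sigma_2$. If $m=0$, extend $t$ to balanced weights in any way.

If $m=1$, the nondegenerate critical orbit persists as $\xi$ varies. Let $h(\xi)$ be its critical value. Rescaling $N$ shows that the derivative of $h$ along the Euler field of $W$ is $\sum_{\Sigma_2}t_p$. The forms $d\log\xi_p$ span the cotangent space of $W$. So we can choose weights on $\Sigma_3$ for which our point $\xi$ is critical for
$$h+\sum_{p\in\Sigma_3}t_p\log\xi_p .$$
Evaluating on the Euler field shows that $t$ is balanced, so this function descends locally to $\mathbf P(W)$.

Since $\xi$ was chosen general and $\delta$ is small, Lemma 2.8 and 1.9 give weights $t^0$ on $\Sigma_3$, with sum zero, for which $[\xi]$ is a nondegenerate critical point of $\sum t^0_p\log\xi_p$. Add a large multiple of $t^0$ to $t$. Our critical point on $\mathbf P(W)$ then becomes nondegenerate.

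In both cases $(\xi,A)$ is a critical point of $\Phi_t$. The kernel of the Hessian consists of the directions given by $\Gamma$ and by rescaling $N$, and these do not change the bundle. By Proposition 3.2 and Lemma 3.5, the hypotheses of Lemma 1.7 hold. We obtain bundles with $\operatorname{Ext}^1=\operatorname{Ext}^2=0$ arbitrarily near the one given by $(\xi,A)$.

At such a bundle, the relative moduli space of simple sheaves [AK] is étale over $|\mathcal O_{\mathbf P^4}(5)|$. So the bundle deforms to all nearby smooth quintics, where it is Ulrich and stable by Lemma 3.5. All the required properties are Zariski open in the moduli space, and an étale map has open image. ♣

## 5 Applications

**5.1 Example:** Let $r\ge2$, and let $f$ be a general quintic form in five variables. The bundle of Theorem 4.7 is the cokernel of a $5r\times5r$ matrix of linear forms with determinant $f^r$. No constant row and column operations make this matrix block triangular with smaller square diagonal blocks. Indeed, such a form would exhibit a proper subsheaf of the same slope. So $f^r$ has an irreducible linear determinantal representation, although $f$ itself has no linear determinantal representation.

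**5.2 Example:** Casanellas and Hartshorne [CH] single out rank three on a general quintic surface as one of the first cases of their problem. The restriction of our rank three bundle to a hyperplane section is Ulrich. A very general quintic surface has Picard group $\mathbf Z$, and hence no Ulrich line bundle. On such a surface the restriction is stable, by 0.2. By openness of stability, a general quintic surface carries a stable Ulrich bundle of rank three.
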